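\documentclass[runningheads,envcountsame,envcountsect,a4paper]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,xspace}

\newcommand{\bondage}{\textsc{Bondage}\xspace}
\newcommand{\dbondage}{$d$\textsc{-Bondage}\xspace}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}\xspace}
\newcommand{\coNP}{\ensuremath{\mathsf{coNP}}\xspace}
\newcommand{\SigmaTwoP}{\ensuremath{\mathsf{\Sigma}_2^{\mathsf{P}}}\xspace}
\newcommand{\ThetaTwoP}{\ensuremath{\mathsf{\Theta}_2^{\mathsf{P}}}\xspace}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cC}{\mathcal{C}}

\begin{document}
\title{A Simpler Classification \\ of the Bondage Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Simpler Classification of the Bondage Problem}
\institute{}
\maketitle

\begin{abstract}
The bondage number $b(G)$ of a graph $G$ is the least number of edges that
must be removed to raise its domination number. \bondage is the problem of
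deciding whether $b(G)\le d$. Hamada, Morimoto, and Ono recently proved that
it is \ThetaTwoP-complete for each fixed $d\ge1$, even on chordal graphs, and
\SigmaTwoP-complete when $d$ belongs to the input. Their proof analyzes three
graph constructions. We give a simpler proof that needs only one: the
classical split graph of a \textsc{Hitting Set} instance, with some vertices
duplicated. A single identity describes the effect of deleting any $d$ edges
from this graph, and both hardness results follow from it by short reductions
from standard complete problems. The proof also strengthens both results to
split graphs.
\end{abstract}

\section{Introduction}

The domination number $\gamma(G)$ of a graph $G$ is the least number of
vertices whose closed neighborhoods cover $V(G)$. Removing edges never lowers
it, and the \emph{bondage number} $b(G)$ of Fink et al.~\cite{FJKR} counts how
many edges must be removed to raise it. An instance of \bondage consists of a
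graph $G$ and an integer $d$, and the question is whether $b(G)\le d$. We
write \dbondage for the version in which $d$ is a constant.

Hamada, Morimoto, and Ono~\cite{HMO} located both versions in the polynomial
hierarchy: \dbondage is \ThetaTwoP-complete for each $d\ge1$, even on chordal
graphs, and \bondage is \SigmaTwoP-complete. In this paper we give a simpler
proof of their classification, in the following stronger form.

\begin{theorem}\label{thm:main}
\dbondage is \ThetaTwoP-complete for each fixed $d\ge1$, and \bondage is
\SigmaTwoP-complete. Both statements remain true on connected split graphs,
and hence on chordal graphs.
\end{theorem}

The difficulty in a reduction to \bondage is that every edge may be deleted,
including the edges that only hold the gadgets together. We deal with this
once, by building a graph in which a deleted edge either has no effect or
removes one element from one set of a \textsc{Hitting Set} instance. After
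that, the hardness proofs no longer mention domination.

\subsection{Related work}

Hu and Xu~\cite{HX} established the \NP-hardness of \bondage. It was extended
to bipartite graphs by Hu and Sohn~\cite{HS} and to cubic planar graphs by
Bouquet~\cite{Bouquet}. As reported in~\cite{HMO}, Bakal and Borse~\cite{BB}
proved hardness for both \NP and \coNP when $d=1$ and the graph is split.

The closest work is~\cite{HMO}, which contains the only earlier proof of the
classification that we know of. For $d=1$, it attaches edge gadgets and
pendant paths to a clique, and relies on the theorem of Burjons et
al.~\cite{BFHKW} that vertex-criticality for vertex cover is
\ThetaTwoP-complete. For fixed $d\ge2$, it enlarges the pendant edges to
cliques of order $2d$, from which a perfect matching is to be deleted. For
unrestricted $d$, it uses a separate graph whose variable gadgets are cliques
with one edge missing. In each of the three graphs, the unintended deletions
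have to be ruled out anew. The parameterized results of~\cite{HMO} are
independent of the classification and are not treated here.

\bondage is also akin to interdiction, where one forbids a few elements so as
to destroy all optimal solutions. Gr\"une and Wulf~\cite{GW1,GW2} proved many
interdiction problems \SigmaTwoP-complete, including those for hitting set and
dominating set; see also Ito et al.~\cite{IKKKO} for minimum vertex covers. We
use none of these theorems.

We do borrow several ideas. The encoding of covering problems as domination in
split graphs is classical~\cite{Bertossi,CP}. Protecting a vertex by $2d+1$
twins is taken from~\cite{HMO}, and the division into vulnerable and protected
elements is central in~\cite{GW2}. The join of two graphs with isolated
vertices was used by Hemaspaandra, Spakowski, and Vogel~\cite{HSV} to study
membership in a minimum vertex cover. Extra optimal solutions that force one
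deletion per existential variable appear in both~\cite{GW1} and~\cite{HMO}.
The two membership arguments are essentially those of~\cite{HMO} and are
included for completeness.

\subsection{Our contributions}

\begin{itemize}
\item We replace the three constructions and their analyses by one split graph
and one identity, which gives its domination number after any $d$ or fewer
deletions. (Section~\ref{sec:common})
\item We prove \ThetaTwoP-hardness for all fixed $d$ at once. The same single
edge is deleted whatever $d$ is, so no matching gadget is needed. The
reduction starts from the comparison of two vertex cover numbers and avoids
the criticality theorem of~\cite{BFHKW}. (Section~\ref{sec:theta})
\item We obtain \SigmaTwoP-hardness from the same graph. The set system has a
two-element block for each choice and one further block that expresses a
disjunction. (Section~\ref{sec:sigma})
\end{itemize}

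\section{Preliminaries}

We consider finite simple graphs and polynomial-time many-one reductions. For
$F\subseteq E(G)$, the graph $G-F$ has vertex set $V(G)$ and edge set
$E(G)\setminus F$. Thus $b(G)\le d$ means that $\gamma(G-F)>\gamma(G)$ for
some $F$ with $|F|\le d$. A graph is \emph{split} if its vertices can be
partitioned into a clique and an independent set. Split graphs are chordal.

A \emph{hitting set} of a family $\cS$ of sets is a set that meets every
member of $\cS$, and $\tau(\cS)$ denotes the least size of a hitting set. The
vertex covers of a graph $H$ are the hitting sets of $E(H)$, and we put
$\tau(H)=\tau(E(H))$.

The class \ThetaTwoP consists of the problems solvable in polynomial time with
logarithmically many \NP queries. It is closed under complement. We use two
external results, each providing a standard complete problem.

\begin{proposition}[Wagner~\cite{Wagner}; Spakowski and Vogel~\cite{SV}]
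\label{prop:compare}
Given graphs $H_1$ and $H_2$, it is \ThetaTwoP-complete to decide whether
$\tau(H_1)<\tau(H_2)$.
\end{proposition}

\begin{proposition}[Stockmeyer~\cite{Stockmeyer}; Wrathall~\cite{Wrathall}]
\label{prop:qsat}
Given a CNF formula $\Phi(X,Y)$, it is \SigmaTwoP-complete to decide whether
some assignment to $X$ leaves $\Phi$ unsatisfiable.
\end{proposition}

Proposition~\ref{prop:compare} is usually stated for the complementary
question $\tau(H_1)\ge\tau(H_2)$; see~\cite[Theorem~12]{SV}
and~\cite[Section~2]{HRS}. Proposition~\ref{prop:qsat} is usually stated as
$\exists X\,\forall Y\,\neg\Phi$, with $\neg\Phi$ in disjunctive normal form.

\section{Complexity in the Polynomial Hierarchy}

We first translate edge deletions into an operation on set systems. We then
apply the translation with $d$ constant, and finally with $d$ in the input.

\subsection{A common construction}\label{sec:common}

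Let $\cS=(S_1,\dots,S_r)$ be a family of subsets of a finite set $U$, where
$U$ is partitioned into a set $B$ of \emph{fragile} elements and a set $R$ of
\emph{robust} elements. Call $\cS$ \emph{admissible} if every $S_j$ meets $R$
and some $S_j$ is contained in $R$. An \emph{erasure} removes one fragile
element from one set $S_j$ and leaves the other sets unchanged. A hitting set
\emph{survives} some erasures if it still meets every set afterwards. Since
sets only shrink, erasures increase $\tau(\cS)$ exactly when no minimum
hitting set survives them.

\begin{lemma}\label{lem:erase}
Given an admissible family $\cS$ and an integer $d\ge1$, one can construct, in
time polynomial in $d$ and the size of $\cS$, a connected split graph $G$ such
that $b(G)\le d$ if and only if $\tau(\cS)$ can be increased by at most $d$
erasures.
\end{lemma}

\begin{proof}
Take a clique on $K=B\cup(R\times\{0,\dots,2d\})$. It contains one copy of
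each fragile element and $2d+1$ copies of each robust element. For each $j$,
add a vertex $v_j$ adjacent to all copies of the elements of $S_j$. This gives
a connected split graph $G$.

For $F\subseteq E(G)$, let $\cS_F$ arise from $\cS$ by erasing $u$ from $S_j$
whenever $u\in B$ and $\{u,v_j\}\in F$. We claim that
\begin{equation}\label{eq:identity}
  \gamma(G-F)=\tau(\cS_F)\qquad\text{whenever } |F|\le d.
\end{equation}

Let $D$ be a dominating set of $G-F$. Replace each vertex of $D\cap K$ by the
element of which it is a copy, and each $v_j\in D$ by a robust element of
$S_j$. For every $j$, a vertex of $D$ that dominates $v_j$ in $G-F$ becomes an
element of $S_j$ that was not erased from it. Hence $\tau(\cS_F)\le|D|$.

Conversely, let $T$ be a hitting set of $\cS_F$. The edges of $F$ have at most
$2d$ endpoints, so some layer $R\times\{t\}$ contains none of them. Replace
each robust element of $T$ by its copy in this layer. The resulting set
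dominates every $v_j$ in $G-F$. It also dominates $K$, because $T$ contains a
robust element by admissibility, and the chosen copy has lost no edge. Hence
$\gamma(G-F)\le|T|$, which proves~\eqref{eq:identity}.

Taking $F=\emptyset$ gives $\gamma(G)=\tau(\cS)$. The lemma follows, since the
families $\cS_F$ with $|F|\le d$ are exactly those obtained by at most $d$
erasures.\qed
\end{proof}

\subsection{Completeness for \ThetaTwoP}\label{sec:theta}

\begin{theorem}\label{thm:theta}
Fix $d\ge1$. Then \dbondage lies in \ThetaTwoP, and it is \ThetaTwoP-hard on
connected split graphs.
\end{theorem}

\begin{proof}
For membership, find $k=\gamma(G)$ by binary search with an \NP oracle. Then
ask whether all the graphs $G-F$ with $|F|\le d$ have dominating sets of size
at most $k$. There are polynomially many such graphs, so this is one more \NP
query. Its answer is negative exactly when $b(G)\le d$.

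For hardness, let $(H_1,H_2)$ be an instance of the problem in
Proposition~\ref{prop:compare}. By adding isolated vertices, we may assume
that the two graphs have the same order $n\ge2$ and that each $H_i$ has an
isolated vertex $u_i$. Let $\cS$ be the edge set of their join, that is, of
their disjoint union together with all edges between $V(H_1)$ and $V(H_2)$.
Let $u_2$ be the only fragile element. Every edge has a robust endpoint and
some edge avoids $u_2$, so $\cS$ is admissible. The hitting sets of $\cS$ are
the sets consisting of all vertices of one graph and a vertex cover of the
other. In particular, $\tau(\cS)=n+\min\{\tau(H_1),\tau(H_2)\}$.

If $\tau(H_1)<\tau(H_2)$, then every minimum hitting set consists of $V(H_2)$
and a minimum vertex cover of $H_1$, and therefore omits $u_1$. None of them
survives the erasure of $u_2$ from $\{u_1,u_2\}$.

If $\tau(H_1)\ge\tau(H_2)$, then $V(H_1)$ and a minimum vertex cover of $H_2$
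form a minimum hitting set. It omits $u_2$, so it survives all erasures.

Thus the graph $G$ of Lemma~\ref{lem:erase} satisfies $b(G)\le d$ if and only
if $\tau(H_1)<\tau(H_2)$.\qed
\end{proof}

\subsection{Completeness for \SigmaTwoP}\label{sec:sigma}

In the next reduction, a minimum hitting set must either satisfy a given
formula or contain both literals of some existential variable. The second
option forces one erasure per variable, so the erasures describe an
assignment.

\begin{theorem}\label{thm:sigma}
\bondage lies in \SigmaTwoP, and it is \SigmaTwoP-hard on connected split
graphs.
\end{theorem}

\begin{proof}
We have $b(G)\le d$ if and only if there exist a set $F$ of at most $d$ edges
and a dominating set $D$ of $G$ such that no set of at most $|D|$ vertices
dominates $G-F$. This proves membership.

For hardness, let $\Phi(X,Y)$ be an instance of the problem in
Proposition~\ref{prop:qsat}, where $X=\{x_1,\dots,x_n\}$ and $n\ge1$. We view
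a clause as a set of literals, and an assignment as the set of literals that
it makes true. Let $L$ be the set of the $2n$ literals over $X$. Let $\cC_0$
be the set of clauses of $\Phi$, and let $\cC_i=\{\{x_i\},\{\bar x_i\}\}$ for
$1\le i\le n$.

The ground set consists of the literals over $X\cup Y$, a new element $\ell'$
for each $\ell\in L$, and a set $P=\{p_0,\dots,p_n\}$ of new elements. The
fragile elements are those of $L$. The family $\cS$ consists of
\begin{itemize}
\item the \emph{blocks}: $\{\ell,\ell'\}$ for $\ell\in L$, $\{y,\bar y\}$ for
$y\in Y$, and $P$;
\item the sets $C\cup(P\setminus\{p_i\})$ for $0\le i\le n$ and $C\in\cC_i$.
\end{itemize}
Each of these sets has a robust element and $P$ has no fragile one, so $\cS$
is admissible. By Lemma~\ref{lem:erase} with $d=n$, it suffices to show that
$\Phi$ is a yes-instance if and only if at most $n$ erasures can increase
$\tau(\cS)$.

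The blocks partition the ground set. Call a set a \emph{selection} if it has
exactly one element in each block. Since $p_i$ lies in every set built from
$\cC_j$ with $j\ne i$,
\begin{equation}\label{eq:select}
\text{a selection containing $p_i$ hits $\cS$ if and only if it hits $\cC_i$.}
\end{equation}
For example, the selection $L\cup Y\cup\{p_1\}$ hits $\cS$. As every hitting
set meets every block, the minimum hitting sets are exactly the selections
that hit $\cS$.

Suppose that an assignment $A\subseteq L$ leaves $\Phi$ unsatisfiable. Erase
each of the $n$ literals $\ell\in L\setminus A$ from its block, and assume
that a minimum hitting set $T$ survives. For each such $\ell$, the selection
$T$ contains $\ell'$ and hence omits $\ell$. So $T\cap L\subseteq A$, and $T$
hits none of $\cC_1,\dots,\cC_n$. By~\eqref{eq:select}, it hits $\cC_0$. Then
$A$ and the $Y$-literals of $T$ satisfy $\Phi$, a contradiction.

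Suppose instead that every assignment to $X$ extends to a satisfying one.
Perform at most $n$ erasures, and let $A\subseteq L$ consist of the literals
erased from no set, so that $|A|\ge n$. We complete
$A\cup\{\ell'\mid\ell\in L\setminus A\}$ to a selection. If $A$ contains both
$x_i$ and $\bar x_i$ for some $i$, add $p_i$ and any assignment to $Y$.
Otherwise $A$ is an assignment to $X$, and we add $p_0$ and an assignment to
$Y$ that together with $A$ satisfies $\Phi$. By~\eqref{eq:select}, the result
is a minimum hitting set of $\cS$. It contains no erased element, so it
survives.\qed
\end{proof}

Theorems~\ref{thm:theta} and~\ref{thm:sigma} together prove
Theorem~\ref{thm:main}.

\section{Concluding Remarks}

The reduction in Theorem~\ref{thm:theta} has a gap. One erasure suffices for a
yes-instance, so by~\eqref{eq:identity} the graph satisfies either $b(G)=1$ or
$b(G)>d$. It has $N\le3dq$ vertices, where $q=|U|+r$. For a fixed
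$0<\varepsilon<1$, the choice $d=(3q)^{\lceil1/\varepsilon\rceil}$ keeps the
reduction polynomial and gives $N\le d^{1+\varepsilon}$, whence
$N^{1-\varepsilon}\le d$. It is therefore \ThetaTwoP-hard even to distinguish
$b(G)=1$ from $b(G)>N^{1-\varepsilon}$ on split graphs with $N$ vertices. The
proof of Theorem~\ref{thm:sigma} gives no comparable gap, and we do not know
within which factors the bondage number is \SigmaTwoP-hard to approximate.

\end{document}
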